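# Two-sided homological properties of subspecial and one-relator monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every one-relator monoid $\langle A\mid u=v\rangle$ is of type bi-$\mathrm{FP}_\infty$, as conjectured by Gray and Steinberg, by constructing an explicit free bimodule resolution of its monoid ring. The Hochschild cohomological dimension is either at most $2$ or infinite, and the relation shows which. The same dichotomy holds for the left and right cohomological dimensions. For any finite number of relations, we show that compression preserves and reflects bi-$\mathrm{FP}_n$. Consequently a monoid $\langle A\mid u_1=v,\dots,u_k=v\rangle$, with $v$ a proper prefix and suffix of each $u_i$, is of type bi-$\mathrm{FP}_n$ if and only if the Schützenberger group of $v$ is of type $\mathrm{FP}_n$. This extends the Gray–Steinberg theorem on special monoids and supplies its converse.

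## 1. Introduction

The word problem is undecidable for finitely presented groups and monoids, so it is natural to study presentations with few relations. For groups with one relation, Magnus solved the word problem (see [15]), and Lyndon's Identity Theorem [14] shows that the group is of type $\mathrm{FP}_\infty$, with cohomological dimension at most $2$ or infinite. For monoids with one relation the word problem is open, despite the work of Adjan, Oganesyan and Lallement [1, 2, 13].

It is also unknown whether every one-relator monoid has a finite complete rewriting system. Kobayashi [11] showed that a monoid with such a system is of type bi-$\mathrm{FP}_\infty$, a condition strictly stronger than left- and right-$\mathrm{FP}_\infty$ together. He also proved that one-relator monoids have finite derivation type [9, 10], which implies bi-$\mathrm{FP}_3$ (see [12]). Gray and Steinberg [7] proved that they are of type left- and right-$\mathrm{FP}_\infty$.

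In [8], Gray and Steinberg conjecture that all one-relator monoids are of type bi-$\mathrm{FP}_\infty$. Their main theorem concerns a special monoid $M=\langle A\mid u_1=1,\dots,u_k=1\rangle$ with group of units $G$. It says that $M$ is of type bi-$\mathrm{FP}_n$ if $G$ is of type $\mathrm{FP}_n$, and it bounds the Hochschild cohomological dimension $\dim M$ in terms of $\operatorname{cd}(G)$. They deduce the conjecture for relations $r=1$, and they also obtain it for incompressible relations. They leave open how bi-$\mathrm{FP}_\infty$ behaves under compression.

We strengthen their theorem and prove the conjecture. A *border* of a word is a nonempty word that is both a prefix and a suffix of it. A word is *unbordered* if it has no border other than itself; in particular, the empty word is unbordered. We call the presentations in our first theorem *subspecial*.

**Theorem A.** *Let $M=\langle A\mid u_1=v,\dots,u_k=v\rangle$, where $A$ is finite, $k\ge1$, and $v$ is a proper prefix and a proper suffix of each $u_i$. Let $G$ be the Schützenberger group of $v$ in $M$.*

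*(i) For $1\le n\le\infty$, the monoid $M$ is of type bi-$\mathrm{FP}_n$ if and only if $G$ is of type $\mathrm{FP}_n$.*

*(ii) If $v$ is unbordered, then $\operatorname{cd}(G)\le\dim M\le\max\{2,\operatorname{cd}(G)\}$. Otherwise $\dim M=\infty$.*

When $v$ is empty, $G$ is the group of units. In that case (ii) and the "if" half of (i) are [8, Theorem A], which we use in the proof.

Now consider a single relation $u=v$, where $u,v$ are distinct words and $|v|\le|u|$. Let $Z$ be the set of common borders of $u$ and $v$. If the relation is subspecial, write $u=p^hv$ with $p$ not a proper power. Otherwise put $h=1$.

**Theorem B.** *Let $M=\langle A\mid u=v\rangle$ with $A$ finite, and put $\nu=h+|Z|-1$.*

*(i) $M$ is of type bi-$\mathrm{FP}_\infty$. More precisely, $\mathbb ZM$ has a resolution by free bimodules of ranks $1,\ |A|,\ 1,\ \nu,\ \nu^2,\ \nu^3,\dots$*

*(ii) If $h=1$ and $Z\subseteq\{v\}$, then $\dim M\le2$. Otherwise $\dim M=\infty$.*

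By [6, Theorem 7.15], every one-relator monoid therefore also has the topological property bi-$\mathrm F_\infty$.

The resolution settles a one-sided question as well. In [7] it is suspected that a one-relator monoid of left cohomological dimension greater than $2$ has infinite dimension. Among non-subspecial relations, this is proved there when $|Z|=1$.

**Corollary C.** *If $u=v$ is not subspecial and $Z\ne\emptyset$, then $H_m(M,\mathbb Q)\neq0$ for all $m\ge3$. The left and right cohomological dimensions of any one-relator monoid are at most $2$ or infinite.*

To prove Theorem B we express the relation bimodule as $\mathbb ZM\otimes_E\mathbb ZM$, where $E$ is a commutative ring of finite rank. We then show that, over any field, the monoid algebra is projective over $E$. The bar construction of $E$ then gives the resolution.

The idea of describing a relation bimodule through the eigenring of the relator, of which $E$ is a subring, comes from Dicks's work on one-relator algebras [4]. Our description of cycles in Section 4 is a homological counterpart of Kobayashi's homotopy bases [9, 10]. We prove it in full, using techniques of Adjan, Oganesyan, Lallement and Zhang [1, 2, 13, 18]. The projectivity argument is a variant of Ferrand's descent of flatness [5]. For Theorem A we kill homology in differential graded rings, in the manner of Wall's construction for CW complexes [17].

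Section 2 collects preliminaries. Section 3 defines $E$, Section 4 computes the relation bimodule, and Section 5 resolves it. Section 6 treats compression. The main theorems are deduced in Section 7.

## 2. Preliminaries

### Words and monoids

The empty word is denoted by $1$. Equality of words is written $=$, and equality in a monoid $M$ is written $=_M$. Alphabets are finite unless stated otherwise.

For $m\in M$, the set $mM\cap Mm$ is a monoid under $\alpha m\circ m\beta=\alpha m\beta$, called the *local divisor* at $m$. Its group of units is the *Schützenberger group* of $m$. The element $m$ is *regular* if $m\in mMm$. In that case $Mm$ and $mM$ are generated by idempotents.

### Homological algebra

Unadorned tensor products are over $\mathbb Z$. For a monoid $M$ generated by $A$, put
$$F=\mathbb ZA^*,\qquad \Lambda=\mathbb ZM=F/I .$$
The monoid is of type *bi-$\mathrm{FP}_n$* if the bimodule $\Lambda$ is of type $\mathrm{FP}_n$, and $\dim M$ is the projective dimension of this bimodule. We use the standard properties of $\mathrm{FP}_n$ from [3, VIII.4].

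Let $K$ be a field and $P_\bullet\to\Lambda$ a projective bimodule resolution. For a right $KM$-module $V$ and a left $KM$-module $W$, the complex $V\otimes_\Lambda P_\bullet\otimes_\Lambda W$ computes $\operatorname{Tor}^{KM}_*(V,W)$. So these groups vanish in degrees above $\dim M$.

The following well-known lemma holds for any alphabet. We call $I/I^2$ the *relation bimodule*.

**Lemma 2.1.** *The ideal $I$ is projective as a left and as a right $F$-module. There is an exact sequence of bimodules*
$$0\to I/I^2\xrightarrow{\ \partial\ }\Lambda\otimes\mathbb ZA\otimes\Lambda\to\Lambda\otimes\Lambda\to\Lambda\to0,\tag{2.1}$$
*where $\partial$ is induced by sending a word $x$ to $\sum_{x=\alpha a\beta,\ a\in A}\alpha\otimes a\otimes\beta$. Moreover, $I/I^2$ is a projective left $\Lambda$-module.*

*Proof.* The sequence $0\to F\otimes\mathbb ZA\otimes F\to F\otimes F\to F\to0$, with $1\otimes a\otimes1\mapsto a\otimes1-1\otimes a$, is exact and splits on each side. Applying $-\otimes_F\Lambda$ gives a free resolution of length one of the left $F$-module $\Lambda$. Hence $I$ is left projective, and by symmetry right projective. Applying $\Lambda\otimes_F-$ now gives (2.1), since $\operatorname{Tor}_1^F(\Lambda,\Lambda)=I/I^2$. The other three terms of (2.1) are free left modules, which gives the last claim. ∎

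In particular, $\max\{2,\dim M\}=2+\operatorname{pd}(I/I^2)$, where pd is projective dimension as a bimodule.

**Lemma 2.2.** *Let $R\to R'$ be a ring homomorphism making $R'$ a nonzero free right $R$-module. If $R'\otimes_RV$ is of type $\mathrm{FP}_n$ over $R'$, then $V$ is of type $\mathrm{FP}_n$ over $R$.*

*Proof.* Choose a finitely generated $V_0\le V$ with $R'\otimes_RV_0\to R'\otimes_RV$ onto. Then $R'\otimes_R(V/V_0)=0$, so $V=V_0$. For finite $n>0$, apply induction to the kernel of a surjection $R^j\to V$. The case $n=\infty$ follows. ∎

### One-relator groups and special monoids

**Theorem 2.3** (Magnus, Lyndon; see [14, 15]). *Let $p\in\Delta^+$ not be a proper power, and let $G$ be the group with presentation $\langle\Delta\mid p^h=1\rangle$.*

*(a) A subset of $\Delta$ that omits a letter of $p$ freely generates a free subgroup of $G$.*

*(b) The left module map $\mathbb ZG\to\mathbb ZG\otimes\mathbb Z\Delta$ with $1\mapsto\sum_{p^h=\alpha\delta\beta,\ \delta\in\Delta}\alpha\otimes\delta$ has kernel $\mathbb ZG(p-1)$.*

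**Theorem 2.4** (Gray–Steinberg [8, Theorems 4.8, 5.1, 7.1 and the proof of 7.1]). *Let $M$ be a finitely presented special monoid with group of units $G$.*

*(a) If $G$ is of type $\mathrm{FP}_n$, then $M$ is of type bi-$\mathrm{FP}_n$. Also, $\operatorname{cd}(G)\le\dim M\le\max\{2,\operatorname{cd}(G)\}$.*

*(b) There is a submonoid $N\cong G*X^*$ of $M\times M^{op}$, with $X$ finite, such that $M\times M^{op}$ is a free right $N$-set. There is a bimodule surjection $\mathbb Z[M\times M^{op}]\otimes_{\mathbb ZN}\mathbb Z\to\mathbb ZM$ whose kernel is of type $\mathrm{FP}_\infty$.*

## 3. One-relator monoids and the ring $E$

In Sections 3–5, $M=\langle A\mid u=v\rangle$ and $Z,p,h$ are as in the introduction. Put $w=u-v$, so that $I=FwF$.

For $z\in Z\cup\{1\}$ define $t_z,t_z^\dagger\in F$ by $w=t_zz=zt_z^\dagger$. Then $t_zw=wt_z^\dagger$.

In the subspecial case, $v$ is a prefix of $p^hv$, and hence of a power of $p$. So $pv=vq$ for some word $q$, and
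$$w=(p^h-1)v,\qquad pw=wq,\qquad p^h=1+t_v .$$

Let $S$ be the additive subgroup of $F$ spanned by $wF$ and the elements
$$p^i\quad(0\le i<h),\qquad t_z\quad(z\in Z).\tag{3.1}$$
In the non-subspecial case the first list consists of $1$ alone. For each $s\in S$ there is an element $s^\dagger\in F$ with $sw=ws^\dagger$, and it is unique because $F$ is a domain. Note that $(wf)^\dagger=fw$.

Write $\tau_i$ for the class of $t_z$ modulo $wF$ when $z\in Z$ has length $i$, and put $\tau_i=0$ for $i\le0$.

**Lemma 3.1.** *$S$ is a subring of $F$, $wF$ is an ideal of $S$, and $E=S/wF$ is commutative. If $i,j$ are lengths of elements of $Z$, then*
$$\tau_i\tau_j=\tau_{i+j-|u|}-\tau_{i+j-|v|}.$$
*In the subspecial case, $p\in S$ and $p\tau_i=\tau_ip=\tau_{i-|p|}$. Every positive subscript in these formulas is the length of an element of $Z$.*

*Proof.* Let $y,z\in Z$, and let $x$ be a word such that $y$ is a prefix of $xz$. If $|y|\le|x|$, then $t_yx\in wF$. Otherwise $y=xy_1$, where $y_1$ is a suffix of $y$ and a prefix of $z$. Then $y_1\in Z$ and $t_yx=t_{y_1}$. In both cases $t_yx$ has class $\tau_{|y|-|x|}$.

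Taking $xz=u$ and $xz=v$ gives the first formula. In the subspecial case, taking $x=p$ and $z=v$ gives $\tau_ip=\tau_{i-|p|}$.

Next, $pt_yy=wq$, and both $y$ and $q$ are suffixes of $pv=vq$. If $|y|\le|q|$, cancelling $y$ gives $pt_y\in wF$. Otherwise $y=y_1q$ with $y_1$ a border of $v$, and $pt_y=t_{y_1}$. Since $|q|=|p|$, this gives $p\tau_i=\tau_{i-|p|}$.

The remaining assertions follow from these formulas, from $p^h=1+t_v$, and from $Sw\subseteq wF$. ∎

There are two ring homomorphisms $\lambda,\rho\colon E\to\Lambda$, induced by $s\mapsto s$ and $s\mapsto s^\dagger$ respectively. We regard $\Lambda$ as a right $E$-module through $\lambda$ and as a left $E$-module through $\rho$. For a field $K$, put $E_K=K\otimes E$.

**Lemma 3.2.** *The elements (3.1) form a $\mathbb Z$-basis of $E$. For every field $K$, the algebra $KM$ has a finite-dimensional quotient $C$, either commutative or local, such that $\lambda$ induces an injection $E_K\to C$.*

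*Proof.* It suffices to find, for each $K$, such a quotient in which the elements (3.1) are linearly independent.

If $|u|>|v|$, take $C=K[x]/(x^{|u|}-x^{|v|})$ and send every letter to $x$. The elements (3.1) become monic polynomials of distinct degrees less than $|u|$.

If $|u|=|v|$, the relation is not subspecial. Let $C$ be $KA^*$ modulo all words of length at least $|u|$. The elements (3.1) become nonzero homogeneous elements of distinct degrees. ∎

## 4. Proving that $I/I^2\cong\Lambda\otimes_E\Lambda$

The *derivation graph* $\Gamma$ has vertex set $A^*$ and, for all words $\alpha,\beta$, an edge $\alpha\otimes\beta$ from $\alpha v\beta$ to $\alpha u\beta$. Its boundary map is
$$\mu\colon F\otimes F\to F,\qquad \alpha\otimes\beta\mapsto\alpha w\beta,$$
with image $I$ and kernel $H_1(\Gamma)$. Two disjoint occurrences of $u$ in a word $\alpha u\gamma u\beta$ determine a cycle
$$\alpha w\gamma\otimes\beta-\alpha\otimes\gamma w\beta,$$
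which we call a *square*.

The first lemma is known [9], and its proof is Adjan's cancellation argument.

**Lemma 4.1.** *If $u,v$ are nonempty and have different first letters, or different last letters, then $H_1(\Gamma)$ is spanned by squares.*

*Proof.* By symmetry, assume the first letters differ. Call two paths with the same endpoints equivalent if their chains differ by a combination of squares. We show by induction on $m$ that a path of length $m$ from $\alpha x$ to $\alpha y$ is equivalent to $\alpha Q$ for some path $Q$ from $x$ to $y$ of length at most $m$. Removing one letter at a time, we may assume that $\alpha$ is a letter.

The edges $1\otimes\beta$ are precisely those that change the first letter. If the path has none, we are done. Otherwise it has at least two. Two successive ones lead from $u_1\beta_1$ to $u_2\beta_1$ and from $u_2\beta_2$ to $u_1\beta_2$, where $\{u_1,u_2\}=\{u,v\}$. By induction, the portion between them is equivalent to a path $u_2Q_0$ that is no longer. Using one square for each edge of $Q_0$, we can replace this portion and the two edges by $u_1Q_0$. The path is now shorter, so induction applies.

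In particular, a closed path at $\alpha$ is equivalent to $\alpha Q$ with $Q$ a closed path at the isolated vertex $1$. ∎

**Lemma 4.2.** *Let $v=1$ and $u=p^h$, over a possibly infinite alphabet. Then $H_1(\Gamma)$ is spanned by the squares and the cycles $\alpha p\otimes\beta-\alpha\otimes p\beta$.*

*Proof.* Let $X$ be the quotient of the bimodule $F\otimes F$ by these cycles. We must show that the induced map $\mu\colon X\to F$ is injective. Because squares vanish in $X$,
$$\mu(\xi)\eta=\xi\mu(\eta)\qquad(\xi,\eta\in X).\tag{4.1}$$

*Step 1: the case where $M$ is a group.* By (4.1), $IX=XI$. So $X/IX$ is the free abelian group on $M\times M$ modulo the identifications $(gp,g')\sim(g,pg')$.

The map $X/IX\to\Lambda\otimes\mathbb ZA\otimes\Lambda$ induced by $\partial\mu$ sends $(g,g')$ to $g\,\partial(w)\,g'$. It preserves the product of the coordinates. Fixing this product and forgetting the last coordinate turns it into the map $\mathbb Z[M/\langle p\rangle]\to\mathbb ZM\otimes\mathbb ZA$, which is injective by Theorem 2.3(b). Hence $\ker\mu\subseteq IX$.

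Since $I$ is projective, $X=\ker\mu\oplus X_1$ as a left $F$-module. By (4.1), $I\ker\mu=0$, so $IX\subseteq X_1$. Therefore $\ker\mu=0$.

*Step 2: an auxiliary group.* In general, let $U$ be the smallest submonoid of $A^*$ that contains $u$ and satisfies
$$\alpha\beta,\ \beta\gamma\in U\ \Longrightarrow\ \alpha,\beta,\gamma\in U.\tag{4.2}$$
Taking $\alpha=1$ shows that $U$ is free on a prefix code $\Delta$. Taking $\alpha=\gamma=p$ and $\beta=p^{h-1}$ shows that $p\in U$. Clearly $p$ is not a proper power in $U$.

Let $G$ be the monoid $\langle\Delta\mid u=1\rangle$. The elements of $U$ that are invertible in $G$ form a submonoid that contains $u$ and satisfies (4.2). So do the products of those letters of $\Delta$ that occur in $u$. By minimality, $G$ is a group and every letter of $\Delta$ occurs in $u$.

Suppose $x,\,axb\in U$ with $x\ne1$. We claim that either $a,b\in U$, or $x$ is a proper factor of an element of $\Delta$. Indeed, if the latter fails, the $\Delta$-factorisation of $axb$ gives $x=x_1x_2$ with $ax_1,x_2b\in U$. Two applications of (4.2) then give $a,b\in U$.

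For $x,y\in U$ with $x=_Gy$, Step 1 gives a unique element with boundary $x-y$ in the analogue of $X$ for $\langle\Delta\mid u=1\rangle$. Let $[x,y]$ be its image in $X$. By uniqueness,
$$[x,y]+[y,y']=[x,y'],\qquad[axb,ayb]=a[x,y]b\quad(a,b\in U),\qquad[u,1]=1\otimes1 .$$

*Step 3: a left inverse of $\mu$.* Well-order $A$, and give $A^*$ the short-lex order. Following Zhang [18], call $(x,y)$ a *rule* if $x,y\in U$, $x=_Gy$ and $x>y$.

The left side $x$ of a rule is never a proper factor of some $\delta\in\Delta$. Otherwise $|y|\le|x|<|\delta|$, so neither $x$ nor $y$ involves the letter $\delta$, and $x=y$ by Theorem 2.3(a).

Define $\sigma\colon A^*\to X$ by induction along the order. Put $\sigma(W)=0$ if $W$ contains no left side of a rule. If $W=\alpha x\beta$ for a rule $(x,y)$, put
$$\sigma(\alpha x\beta)=\alpha[x,y]\beta+\sigma(\alpha y\beta).\tag{4.3}$$
Assume that (4.3) holds for all choices in all words smaller than $W$. We check that two occurrences of rules $(x_1,y_1)$, $(x_2,y_2)$ in $W$ give the same value.

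If the occurrences are disjoint, say $W=\alpha x_1\gamma x_2\beta$, then the two values differ by
$$\alpha\bigl([x_1,y_1]\gamma(x_2-y_2)-(x_1-y_1)\gamma[x_2,y_2]\bigr)\beta ,$$
which is zero by (4.1).

Otherwise write $W=\alpha f\beta$, where $f$ is the union of the occurrences. Then $f=a_ix_ib_i$ with $a_i,b_i\in U$ for $i=1,2$. This follows from (4.2) for an overlap, and from the claim in Step 2 for an inclusion. Put $f_i=a_iy_ib_i$. The two values are $\alpha[f,f_i]\beta+\sigma(\alpha f_i\beta)$, and they agree if $f_1=f_2$. If, say, $f_1>f_2$, then $(f_1,f_2)$ is a rule, and they agree by (4.3) for $\alpha f_1\beta$.

Extend $\sigma$ linearly to $F$. For the rule $(u,1)$, equation (4.3) says that $\sigma\mu(\alpha\otimes\beta)=\alpha\otimes\beta$. Hence $\mu$ is injective. ∎

**Theorem 4.3.** *For every one-relator monoid, $\alpha\otimes\beta\mapsto\alpha w\beta$ induces a bimodule isomorphism $\Lambda\otimes_E\Lambda\cong I/I^2$.*

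*Proof.* We show that $H_1(\Gamma)$ is spanned by the cycles
$$\alpha s\otimes\beta-\alpha\otimes s^\dagger\beta\qquad(s\in S,\ \alpha,\beta\in A^*).\tag{4.4}$$
This says that $F\otimes_SF\cong I$, and applying $\Lambda\otimes_F-\otimes_F\Lambda$ gives the theorem. Squares are the cycles (4.4) with $s=w\gamma$.

*The non-subspecial case.* We use the recoding of Adjan and Oganesyan. Let $c$ be maximal such that $u$ and $v$ have the same prefix of length $c$ and the same suffix of length $c$. Then $c<|v|$, so words of length at most $c$ are isolated in $\Gamma$. For a longer word $x$, let $\hat x$ be the sequence of its successive factors of length $c+1$, viewed as a word over the alphabet $A^{c+1}$.

The map $x\mapsto\hat x$ is injective. Occurrences of $\hat u$ or $\hat v$ in $\hat x$ correspond exactly to occurrences of $u$ or $v$ in $x$. Replacing one by the other commutes with the recoding, because $u$ and $v$ share their first $c$ and last $c$ letters. So, apart from isolated vertices, $\Gamma$ is a union of components of the derivation graph of $\hat u=\hat v$. By maximality of $c$, Lemma 4.1 applies to that graph.

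A square in one of these components comes from two occurrences of $u$ that share at most $c$ letters. If they are disjoint, it is a square of $\Gamma$. Otherwise they overlap in a border $z$ of $u$ with $|z|\le c$, so $z\in Z$. The cycle is then $\alpha t_z\otimes\beta-\alpha\otimes t_z^\dagger\beta$.

*The subspecial case.* Let $P=\{x\in A^*:xv\in vA^*\}$, and define a homomorphism $\theta\colon P\to A^*$ by $xv=v\theta(x)$. If $xy,y\in P$, then $xv\theta(y)\in vA^*$, so $x\in P$. Hence $P$ is free on a suffix code $\Pi$. It contains $p$, which is not a proper power in $P$. Let $\Gamma_P$ be the derivation graph of $\langle\Pi\mid p^h=1\rangle$.

Let $\gamma,\gamma'$ be words such that $v$ occurs exactly once in $\gamma v$ and exactly once in $v\gamma'$. For each such pair, map $\Gamma_P$ to $\Gamma$ by
$$x\mapsto\gamma xv\gamma',\qquad x\otimes y\mapsto\gamma x\otimes\theta(y)\gamma' .$$
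Each word containing $v$ is hit exactly once, as one sees from its first and last occurrences of $v$. Each edge $\alpha\otimes\beta$ is hit exactly once, as one sees from the first occurrence of $v$ in $\alpha v$ and the last in $v\beta$. Thus $\Gamma$ is a disjoint union of copies of $\Gamma_P$ and isolated vertices.

By Lemma 4.2, $H_1(\Gamma)$ is spanned by cycles $\alpha s\otimes\beta-\alpha\otimes f\beta$, where $f\in F$ and either $s=p$ or $s=(p^h-1)x$ with $x\in P$. In the second case, either $v$ is a prefix of $x$ and $s\in wF$, or $v=xz$ with $z\in Z$ and $s=t_z$. So $s\in S$ in all cases. Finally, $f=s^\dagger$ because the chain is a cycle. ∎

## 5. Proving that the bar complex resolves $I/I^2$

**Lemma 5.1.** *For every field $K$, the algebra $KM$ is a projective left $E_K$-module through $\rho$.*

*Proof.* Call this module $V$, and take $C$ from Lemma 3.2. By Theorem 4.3,
$$C\otimes_{E_K}V\cong C\otimes_\Lambda(I/I^2),$$
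which is a projective left $C$-module by Lemma 2.1.

Let $\mathfrak n$ and $\mathfrak r$ be the radicals of $E_K$ and $C$. Both are nilpotent. Since $C$ is commutative or local, $\mathfrak n$ maps into $\mathfrak r$. Since $E_K$ is Artinian, $V$ has a projective cover $Q\to V$, whose kernel $L$ lies in $\mathfrak nQ$.

The kernel $L'$ of $C\otimes_{E_K}Q\to C\otimes_{E_K}V$ is the image of $C\otimes_{E_K}L$, so it lies in $\mathfrak r(C\otimes_{E_K}Q)$. It is also a direct summand, because the target is projective. Hence $L'=\mathfrak rL'$, and so $L'=0$.

The map $Q\to C\otimes_{E_K}Q$ is injective, because $Q$ is flat and $E_K\to C$ is injective. It sends $L$ into $L'$. Therefore $L=0$ and $V\cong Q$. ∎

Put $\bar E=E/\mathbb Z1$. By Lemma 3.2 it is free abelian of rank $\nu$. The normalised bar complex has terms $\mathbf B_m=\Lambda\otimes\bar E^{\otimes m}\otimes\Lambda$ and differential
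$$[e_1|\cdots|e_m]\mapsto\lambda(e_1)[e_2|\cdots|e_m]+\sum_{i=1}^{m-1}(-1)^i[e_1|\cdots|e_ie_{i+1}|\cdots|e_m]+(-1)^m[e_1|\cdots|e_{m-1}]\rho(e_m).$$

**Theorem 5.2.** *The sequence*
$$\cdots\to\mathbf B_2\to\mathbf B_1\to\mathbf B_0\to\Lambda\otimes\mathbb ZA\otimes\Lambda\to\Lambda\otimes\Lambda\to\Lambda\to0,$$
*in which the generator of $\mathbf B_0$ maps to $\partial(w)$, is a free bimodule resolution.*

*Proof.* By (2.1) and Theorem 4.3, it suffices to show that $\mathbf B_\bullet\to\Lambda\otimes_E\Lambda\to0$ is exact. All terms of this complex are torsion-free abelian groups.

After tensoring with a field $K$, its only possible homology is $\operatorname{Tor}_m^{E_K}(KM,KM)$ for $m>0$, and this vanishes by Lemma 5.1. Taking $K=\mathbb F_\ell$ shows that each prime $\ell$ acts bijectively on the integral homology. That homology is therefore a $\mathbb Q$-vector space, and taking $K=\mathbb Q$ shows that it is zero. ∎

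For $\varepsilon\in\{0,1\}$, let $K_\varepsilon$ be the field $K$ with every letter acting as $\varepsilon$. The module $K_0$ is defined when $v\neq1$.

**Proposition 5.3.** *We have $\operatorname{Tor}_m^{KM}(K_\varepsilon,K_\varepsilon)\ne0$ for all $m\ge3$ in each of the following cases.*

*(a) The relation is not subspecial, $Z\neq\emptyset$, $K=\mathbb Q$ and $\varepsilon=1$.*

*(b) $h>1$, $K=\mathbb F_\ell$ for a prime $\ell$ dividing $h$, and $\varepsilon=1$.*

*(c) The relation is subspecial, $v$ has a border $z\neq v$, $K=\mathbb Q$ and $\varepsilon=0$.*

*Proof.* The maps $\lambda$ and $\rho$ induce the same character $\chi\colon E_K\to K_\varepsilon$, as one checks on (3.1). Tensoring the resolution on both sides with $K_\varepsilon$ gives
$$\operatorname{Tor}_m^{KM}(K_\varepsilon,K_\varepsilon)\cong\operatorname{Tor}_{m-2}^{E_K}(K_\varepsilon,K_\varepsilon)\qquad(m\ge3).\tag{5.1}$$
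Over a commutative Artinian local ring that is not a field, the minimal resolution of the residue field is infinite. So it suffices to show that the local factor of $E_K$ belonging to $\chi$ is not a field.

(a) Every element of $Z$ is shorter than $v$. By Lemma 3.1, $\tau_i\tau_j$ is a combination of the $\tau_l$ with $l<i$. So the $\tau_i$ span a nonzero nilpotent ideal of codimension one.

(b) Send every letter to $x$ in $K[x]/(x^{h|p|}-1)$. This kills the $t_z$, so the image of $E_K$ is $K[y]/(y^h-1)$ with $y=x^{|p|}$. This ring maps onto $K[y]/(y-1)^2$, and $\chi$ factors through that quotient.

(c) Send every letter to $x$ in $K[x]/(x^{|v|})$. The image of $E_K$ is a local ring through which $\chi$ factors. It contains the image $x^{|v|-|z|}(x^{h|p|}-1)$ of $t_z$, which is nonzero and nilpotent. ∎

**Example 5.4.** For $M=\langle a,b\mid a^2ba^2=a^3\rangle$ we have $Z=\{a,a^2\}$, $\tau_2^2=-\tau_1$ and $\tau_1\tau_2=0$. Thus $E\cong\mathbb Z[t]/(t^3)$, and (5.1) gives $H_m(M,\mathbb Q)\cong\mathbb Q$ for all $m\ge3$.

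## 6. Proving that compression preserves and reflects bi-$\mathrm{FP}_n$

In this section $M=\langle A\mid u_1=v_1,\dots,u_k=v_k\rangle$, and $z$ is an unbordered word that is a border of every $u_i$ and $v_i$. We first recall compression; compare [7, 13, 16].

Let $\Sigma$ be the set of words not containing $z$, and let $B=\{b_\gamma:\gamma\in\Sigma\}$ be a new, possibly infinite, alphabet. Define
$$\phi(1)=z,\qquad\phi(b_{\gamma_1}\cdots b_{\gamma_j})=z\gamma_1z\cdots\gamma_jz .$$
Distinct occurrences of $z$ never overlap. So each word outside $\Sigma$ is uniquely $\gamma\phi(x)\gamma'$ with $\gamma,\gamma'\in\Sigma$ and $x\in B^*$. If $\alpha z=\gamma\phi(x_1)$ and $z\beta=\phi(x_2)\gamma'$, then
$$\alpha\phi(x)\beta=\gamma\phi(x_1xx_2)\gamma',\tag{6.1}$$
and every choice of $\gamma,x_1,x_2,\gamma'$ arises from some $\alpha,\beta$.

Write $u_i=\phi(u_i')$ and $v_i=\phi(v_i')$, and let $B_0$ be the finite set of letters occurring in the $u_i'$ and $v_i'$. Put
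$$M_0=\langle B_0\mid u_i'=v_i'\ (1\le i\le k)\rangle,\qquad M'=M_0*(B\setminus B_0)^* .$$
We call $M_0$ the *compression* of $M$. Applying the relation $u_i=v_i$ to $\gamma\phi(x)\gamma'$ is the same as applying $u_i'=v_i'$ to $x$. Hence $M$ is in bijection with $\Sigma\sqcup(\Sigma\times M'\times\Sigma)$.

The next lemma follows the local divisor interpretation of compression in [7].

**Lemma 6.1.** *For $x\in M_0$, the Schützenberger groups of $x$ in $M_0$ and of $\phi(x)$ in $M$ are isomorphic.*

*Proof.* By (6.1), $\phi$ is an isomorphism from the local divisor of $M'$ at $x$ to that of $M$ at $\phi(x)$. Counting letters outside $B_0$ gives a homomorphism from the former to $(\mathbb N,+)$, which must vanish on units. Its zero set is the local divisor of $M_0$ at $x$. ∎

For $m\ge1$, an *$m$-model* of a monoid with monoid ring $\Lambda$ is a differential graded ring $D$, with differential of degree $-1$, such that:

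- $D$ is a free associative ring on a non-negatively graded set that is finite in each degree;
- $H_0(D)\cong\Lambda$ as rings, and $H_i(D)=0$ for $0<i<m$.

For $m=1$, the following lemma is essentially the theorem of Kobayashi and Otto [12].

**Lemma 6.2.** *A monoid with an $m$-model $D$ is of type bi-$\mathrm{FP}_{m+2}$ if and only if $H_m(D)$ is a finitely generated $\Lambda$-bimodule.*

*Proof.* The kernel $\Omega$ of the multiplication $D\otimes D\to D$ is a free graded bimodule on the elements $x\otimes1-1\otimes x$, where $x$ runs over the generators. Multiplication splits as a map of left modules, so
$$0\to\Lambda\otimes_D\Omega\to\Lambda\otimes D\to\Lambda\to0$$
is exact. Let $P$ be the mapping cone of the first map. Its homology is $\Lambda$, in degree $0$. As a graded $(\Lambda,D)$-bimodule, $P$ is free with finitely many generators in each degree. So $Q=P\otimes_D\Lambda$ is a complex of finitely generated free $\Lambda$-bimodules, with $H_0(Q)=\Lambda$.

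Let $J=\ker(D\to\Lambda)$. Then $H_j(J)=0$ for $j<m$, and $H_m(J)=H_m(D)$. Filter $P\otimes_DJ$ by the degrees of the free generators of $P$. This gives a first-quadrant spectral sequence with first page $Q_i\otimes_\Lambda H_j(J)$. Hence $H_i(P\otimes_DJ)$ is zero for $i<m$, and is $H_m(D)$ for $i=m$.

The exact sequence $0\to P\otimes_DJ\to P\to Q\to0$ now gives
$$H_i(Q)=0\quad(0<i\le m),\qquad H_{m+1}(Q)\cong H_m(D).$$
So $Q_{m+1}\to\cdots\to Q_0\to\Lambda$ is a partial resolution. The bimodule $\Lambda$ is of type $\mathrm{FP}_{m+2}$ exactly when the kernel of $Q_{m+1}\to Q_m$ is finitely generated. Since $Q_{m+2}$ is finitely generated, this holds exactly when $H_{m+1}(Q)$ is finitely generated. ∎

A finite presentation gives a $1$-model: put the letters in degree $0$, and add generators $y_i$ of degree $1$ with $dy_i=u_i-v_i$. If $H_m$ of an $m$-model is finitely generated, we can kill it with finitely many new generators of degree $m+1$ and obtain an $(m+1)$-model. By Lemma 6.2, a finitely presented monoid of type bi-$\mathrm{FP}_{m+1}$ therefore has an $m$-model built in this way.

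**Theorem 6.3.** *For $1\le n\le\infty$, the monoid $M$ is of type bi-$\mathrm{FP}_n$ if and only if $M_0$ is.*

*Proof.* Both monoids are of type bi-$\mathrm{FP}_2$ by (2.1). Suppose that both are of type bi-$\mathrm{FP}_{m+1}$, where $m\geq1$. Let $D^0=\mathbb Z\langle B_0\cup Y\rangle$ be an $m$-model of $M_0$ built as above, with $Y$ the finite set of generators of positive degree. By Lemma 6.2 and induction, it suffices to construct an $m$-model $D$ of $M$ such that $H_m(D)$ is finitely generated if and only if $H_m(D^0)$ is.

First let $D'=\mathbb Z\langle B\cup Y\rangle$, with the same differential on $Y$. Cutting monomials at the letters of $B\setminus B_0$ expresses $D'$ as a direct sum of tensor powers of the complex $D^0$. Since $H_0(D^0)$ is free abelian, the Künneth formula shows that $H_i(D')=0$ for $0<i<m$, and that $H_m(D^0)$ generates the $\mathbb ZM'$-bimodule $H_m(D')$. Also, sending $B\setminus B_0$ to zero retracts $D'$ onto $D^0$. So $H_m(D')$ is finitely generated if and only if $H_m(D^0)$ is.

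Now let $D$ be the free ring on $A$ and symbols $\langle\eta\rangle$ for $\eta\in Y^+$, where $\langle\eta\rangle$ has the degree of $\eta$. There are finitely many generators in each degree. Put $\langle1\rangle=z$, and extend $\phi$ to an additive map $D'\to D$ by
$$\phi(\eta_0b_{\gamma_1}\eta_1\cdots b_{\gamma_j}\eta_j)=\langle\eta_0\rangle\gamma_1\langle\eta_1\rangle\cdots\gamma_j\langle\eta_j\rangle\qquad(\eta_i\in Y^*).$$
Then $\phi(xb_\gamma x')=\phi(x)\gamma\phi(x')$, and (6.1) holds for all $x\in D'$. Each monomial of $D$ outside $\Sigma$ is uniquely $\gamma\phi(x)\gamma'$ with $\gamma,\gamma'\in\Sigma$ and $x$ a monomial of $D'$.

Define a derivation of $D$ by $dA=0$ and $d\langle\eta\rangle=\phi(d\eta)$. The Leibniz rule gives $d\phi=\phi d$, and hence $d^2=0$. The generators of degree $1$ have boundaries $u_i-v_i$, so $H_0(D)=\mathbb ZM$. As complexes,
$$D=\mathbb Z\Sigma\oplus\bigoplus_{\gamma,\gamma'\in\Sigma}\gamma\,\phi(D')\,\gamma',$$
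and each summand $\gamma\phi(D')\gamma'$ is a copy of $D'$. Thus $D$ is an $m$-model of $M$.

Let $\xi_1,\dots,\xi_j\in H_m(D')$ generate a sub-bimodule $H$. By (6.1), the classes $\phi(\xi_i)$ generate the sub-bimodule $\bigoplus\gamma\phi(H)\gamma'$ of $H_m(D)$. Every finite subset of $H_m(D)$ lies in a sub-bimodule of this form. So $H_m(D)$ is finitely generated if and only if $H_m(D')$ is. ∎

**Proposition 6.4.** *If $z$ is regular in $M$, then $\dim M_0\le\dim M\le\max\{2,\dim M_0\}$.*

*Proof.* Write $F'=\mathbb ZB^*$, $\Lambda'=\mathbb ZM'=F'/I'$ and $\Lambda_0=\mathbb ZM_0$. Let $b_\gamma$ act on $Fz$ by right multiplication by $\gamma z$, and on $zF$ by left multiplication by $z\gamma$. These are free $F'$-modules, with bases $\Sigma z$ and $z\Sigma$. Likewise $\Lambda z$ and $z\Lambda$ are free over $\Lambda'$, and $\Lambda'$ is free over $\Lambda_0$ on each side. By regularity, $\Lambda z$ and $z\Lambda$ are generated by idempotents, so they are projective over $\Lambda$.

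*The lower bound.* The functor $z\Lambda\otimes_\Lambda-\otimes_\Lambda\Lambda z$ is exact and takes projective $\Lambda$-bimodules to projective $\Lambda_0$-bimodules. It takes $\Lambda$ to $z\Lambda\cap\Lambda z\cong\Lambda'$, which has $\Lambda_0$ as a direct summand. Hence $\dim M_0\le\dim M$.

*The upper bound.* Consider the exact functor $T=Fz\otimes_{F'}-\otimes_{F'}zF$, and identify $T(F')$ with $FzF$. Put $\mathfrak b=\mathbb ZB^+$. Then $I=T(I')$, and (6.1) gives $I^2=T(I'\mathfrak bI')$. Since $I'$ is flat over $F'$,
$$I'^2/I'\mathfrak bI'\cong(I'/I'\mathfrak b)\otimes(I'/\mathfrak bI').$$
Moreover $Fz\otimes_{F'}(I'/I'\mathfrak b)=(Fz\cap I)/Iz$. This is isomorphic to the kernel $L$ of the map $\Lambda\to\Lambda z$ given by right multiplication by $z$. Defining $R$ dually, we obtain an exact sequence
$$0\to L\otimes R\to I/I^2\to T(I'/I'^2)\to0 .$$
The modules $L$ and $R$ are projective, and so is the bimodule $T(\Lambda'\otimes\Lambda')=\Lambda z\otimes z\Lambda$. Hence $\operatorname{pd}(I/I^2)\le\operatorname{pd}(I'/I'^2)$.

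By (2.1), $I'/I'^2$ is the sub-bimodule of $\Lambda'\otimes\mathbb ZB_0\otimes\Lambda'$ generated by the $\partial(u_i'-v_i')$. It is therefore obtained from the relation bimodule of $M_0$ by the exact functor $\Lambda'\otimes_{\Lambda_0}-\otimes_{\Lambda_0}\Lambda'$. This functor preserves projectives, and the upper bound follows. ∎

## 7. Two-sided homological finiteness properties of subspecial and one-relator monoids

*Proof of Theorem A.* (i) We use induction on $|v|$.

Suppose $v=1$. Theorem 2.4(a) gives one implication. Conversely, let $M$ be of type bi-$\mathrm{FP}_n$, and take $N\cong G*X^*$ from Theorem 2.4(b). The module $\mathbb Z[M\times M^{op}]\otimes_{\mathbb ZN}\mathbb Z$ is an extension of modules of type $\mathrm{FP}_n$, so it is of type $\mathrm{FP}_n$. By Lemma 2.2, $\mathbb Z$ is of type $\mathrm{FP}_n$ over $\mathbb ZN$.

Form the graph with vertex set $N/G$ and an edge from $yG$ to $yxG$ for each $(y,x)\in N\times X$. By the normal form for free products it is a tree, so
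$$0\to\mathbb Z[N\times X]\to\mathbb ZN\otimes_{\mathbb ZG}\mathbb Z\to\mathbb Z\to0$$
is exact. The middle term is therefore of type $\mathrm{FP}_n$. Since $N$ is a free right $G$-set, Lemma 2.2 shows that $G$ is of type $\mathrm{FP}_n$.

Suppose $v\ne1$, and let $z$ be its shortest border. Then $z$ is unbordered and is a border of each $u_i$. The compression $M_0=\langle B_0\mid u_1'=v',\dots,u_k'=v'\rangle$ is subspecial, and $|v'|<|v|$. By Lemma 6.1, the Schützenberger group of $v'$ is $G$. Theorem 6.3 completes the induction.

(ii) The case $v=1$ is Theorem 2.4(a), so let $v\neq1$. Write $u_1=rv$. Then $v=_Mr^jv$ for all $j$, and $v$ is a prefix of $r^j$ for large $j$. So $v$ is regular.

If $v$ is unbordered, compress with $z=v$. Then $M_0$ is special with group of units $G$, and the bounds follow from Proposition 6.4 and Theorem 2.4(a).

Suppose instead that $v$ has a border other than itself. Let $J$ be the ideal of $\mathbb QM$ spanned by $MvM$. By regularity, $J=J^2$.

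Each word containing $v$ is uniquely $\alpha v\gamma$ with $v$ occurring only once in $v\gamma$. An application of a relation takes place inside $\alpha v$ and turns it into another word ending in $v$. So, as a left module, $J$ is a direct sum of copies of the projective module $\mathbb QMv$.

It follows that $\operatorname{Tor}_i^{\mathbb QM}(\mathbb Q_0,\mathbb QM/J)=0$ for $i\ge2$. It also vanishes for $i=1$, because $\mathbb Q_0J=0$ and $J=J^2$ give $\mathbb Q_0\otimes_{\mathbb QM}J=0$. By change of rings,
$$\operatorname{Tor}_*^{\mathbb QM}(\mathbb Q_0,\mathbb Q_0)\cong\operatorname{Tor}_*^{\mathbb QM/J}(\mathbb Q_0,\mathbb Q_0).$$
The algebra $\mathbb QM/J=\mathbb QA^*/(v)$ depends only on $A$ and $v$. So these groups are the same for $M$ as for $\langle A\mid u_1=v\rangle$. By Proposition 5.3(c) they are nonzero in all degrees at least $3$. Hence $\dim M=\infty$. ∎

### 7.1. Arbitrary one-relator monoids

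*Proof of Theorem B.* Part (i) is Theorem 5.2, since $\mathbf B_m$ is free of rank $\nu^m$.

For (ii), suppose first that $h=1$ and $Z\subseteq\{v\}$. If $Z=\emptyset$, then $E=\mathbb Z$, so $I/I^2$ is free by Theorem 4.3.

If $Z=\{v\}$, the relation is subspecial, and $E$ has basis $1$ and $\tau_{|v|}=p-1$. No element of $Z$ is shorter than $v$, so Lemma 3.1 gives $p(p-1)=0$ in $E$. Thus $E=\mathbb Zp\times\mathbb Z(1-p)$, the elements $p$ and $q$ are idempotent in $\Lambda$, and
$$I/I^2\cong(\Lambda p\otimes q\Lambda)\oplus\bigl(\Lambda(1-p)\otimes(1-q)\Lambda\bigr)$$
is projective. In both cases $\dim M\le2$ by (2.1).

If $h>1$ or $Z\not\subseteq\{v\}$, then one of the three cases of Proposition 5.3 applies, and $\dim M=\infty$. ∎

*Proof of Corollary C.* Since $H_m(M,K)=\operatorname{Tor}_m^{KM}(K_1,K_1)$, the first statement is Proposition 5.3(a). Both one-sided dimensions are infinite in cases (a) and (b) of that proposition.

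In all remaining cases $h=1$, and either $Z=\emptyset$ or the relation is subspecial. For these relations, [7, Theorem B] and its dual state that the left and right cohomological dimensions are at most $2$. ∎

## References

[1] S. I. Adjan, *Defining relations and algorithmic problems for groups and semigroups*, Trudy Mat. Inst. Steklov. 85 (1966).

[2] S. I. Adjan and G. U. Oganesyan, *On the word and divisibility problems in semigroups with a single defining relation*, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978).

[3] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[4] W. Dicks, *On the cohomology of one-relator associative algebras*, J. Algebra 97 (1985).

[5] D. Ferrand, *Descente de la platitude par un homomorphisme fini*, C. R. Acad. Sci. Paris 269 (1969).

[6] R. D. Gray and B. Steinberg, *Topological finiteness properties of monoids, I: Foundations*, Algebr. Geom. Topol. 22 (2022); arXiv:1706.04387.

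[7] R. D. Gray and B. Steinberg, *A Lyndon's identity theorem for one-relator monoids*, Selecta Math. 28 (2022); arXiv:1910.09914.

[8] R. D. Gray and B. Steinberg, *Two-sided homological properties of special and one-relator monoids*, arXiv:2507.04819.

[9] Y. Kobayashi, *Homotopy reduction systems for monoid presentations: asphericity and low-dimensional homology*, J. Pure Appl. Algebra 130 (1998).

[10] Y. Kobayashi, *Finite homotopy bases of one-relator monoids*, J. Algebra 229 (2000).

[11] Y. Kobayashi, *Gröbner bases of associative algebras and the Hochschild cohomology*, Trans. Amer. Math. Soc. 357 (2005).

[12] Y. Kobayashi and F. Otto, *For finitely presented monoids the homological finiteness conditions FHT and bi-$\mathrm{FP}_3$ coincide*, J. Algebra 264 (2003).

[13] G. Lallement, *On monoids presented by a single relation*, J. Algebra 32 (1974).

[14] R. C. Lyndon, *Cohomology theory of groups with a single defining relation*, Ann. of Math. 52 (1950).

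[15] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[16] C.-F. Nyberg-Brodda, *On the word problem for compressible monoids*, arXiv:2012.01402.

[17] C. T. C. Wall, *Finiteness conditions for CW-complexes*, Ann. of Math. 81 (1965).

[18] L. Zhang, *A short proof of a theorem of Adjan*, Proc. Amer. Math. Soc. 116 (1992).
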